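# A short proof of the Fernández–López theorem on periodic maximal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and López determined the complete flat Lorentzian 3-manifolds that carry an entire maximal surface of finite type, together with the topology and the ends of the surface. We give a short, self-contained proof of their full theorem, including the non-embedded case. The main task is to exclude hyperbolic screw motions. For compact surfaces, one extremal null half-space replaces Mess's theorem. For non-compact surfaces, one differential inequality for a circular mean replaces the geometric analysis of the ends.

## 1. The theorem

Let $\mathbb L^3$ be $\mathbb R^3$ with the metric $\langle\,,\rangle=dx^2+dy^2-dt^2$, and write $z=(x,y)$. *Lorentz coordinates* are any affine coordinates in which the metric has this form. A nonzero vector $v$ is *causal* if $\langle v,v\rangle\le 0$, and *future* means increasing $t$.

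Let $G\neq\{1\}$ be a discrete group of isometries acting freely and properly on $\mathbb L^3$. Let $\Gamma=G_+^\uparrow$ be the subgroup, of index at most 4, that preserves orientation and time orientation. A finite affine group has a fixed point, so $G$ and $\Gamma$ are infinite.

Let $M$ be a connected surface and $X:M\to\mathbb L^3/G$ a continuous map. As throughout [FL] (see Remark 2.2 there), $X$ is assumed surjective on fundamental groups. It then has an equivariant lift $\tilde X:\tilde M\to\mathbb L^3$, where $\tilde M$ is connected and $\tilde M/G=M$. We call $X$ an *entire maximal surface of finite type* if:

- **(H1)** $M$ is homeomorphic to a closed surface minus a finite, possibly empty, set.
- **(H2)** Off a finite set of *singular* points, $X$ is a spacelike immersion with zero mean curvature.
- **(H3)** In some Lorentz coordinates, $h=z\circ\tilde X:\tilde M\to\mathbb R^2$ is a branched covering with $d<\infty$ sheets. Thus $h$ is locally topologically equivalent to a map $\zeta\mapsto\zeta^k$, and every point has $d$ preimages counted with multiplicity.

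The surface is *complete* if every divergent path has infinite length. A punctured disc around a singular point is conformally $\{r<|\zeta|<1\}$ with $r\ge0$. The *conformal support* is obtained by replacing each singular point by the corresponding point or boundary circle $\{|\zeta|=r\}$.

**Theorem** (Fernández–López [FL, Main Theorem]). *Let $X:M\to\mathbb L^3/G$ be an entire maximal surface of finite type.*

1. *$\Gamma$ consists of spacelike translations and has rank 1 or 2.*
2. *$X$ is complete and proper, and $X(M)$ is compact if and only if $\Gamma$ has rank 2.*
3. *If $X$ is an embedding, then $M$ is a cylinder, a Möbius strip, a torus or a Klein bottle.*
4. *If $G=\Gamma$, the conformal support is a compact Riemann surface, possibly with boundary, minus finitely many interior points. The Weierstrass data extend meromorphically to these points.*

### Previous work

The only proof I know is the original one. The later paper [FLS] quotes the result, and recent work such as [CF] constructs further examples. The original proof has four main ingredients:

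- A geometric analysis shows that a fundamental piece of each end is a graph over a half-strip. Relative parabolicity and a conjugate harmonic function then show that the end is a punctured disc [FL, Theorem 3.1].
- The Gauss map, viewed in a quotient of the hyperbolic plane, excludes screw-motion ends.
- The compact case uses Mess's theorem [M] that the fundamental group of a closed surface of negative Euler characteristic cannot act freely and properly by isometries on $\mathbb L^3$. See [GM, L, Bo] for other proofs and generalizations.
- Osserman's theorem on complete flat conformal metrics gives the meromorphic extension.

### What is new

The contribution is a proof that needs none of these four ingredients. Lemma 3 treats the compact case directly. Inequality (4) excludes screw-motion ends *before their conformal type is known*. On the remaining ends a coordinate function is proper and harmonic, which gives the conformal type, the poles and completeness together. The proof also shows that conclusions 1–3 require zero mean curvature only outside a compact subset of $M$.

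Several ideas are borrowed, and all are proved here in the form needed. The displacement computations in Lemma 2 go back to Charette, Drumm and Brill [CDB]. Invariant intersections of null half-spaces are the regular domains of [M, Bo, Ba]. Lemma 3 is a stripped-down form of the idea, used in [Bo], that properness fails on their boundary. From [FL] I keep the ordering of sheets by height, the axis argument in Lemma 2(ii), the sheet count that opens Lemma 4, and the extension of the bounded Gauss map. Superharmonic logarithms are used for parabolicity in [FL2].

### Classical facts used

Besides elementary topology and complex analysis, we use the following.

- **(F1)** An open annulus with a conformal structure is conformal to $(s_0,s_1)\times\mathbb R/\mathbb Z$, where $-\infty\le s_0<s_1\le\infty$.
- **(F2)** (Bôcher; see [ABR, Chapter 3].) A positive harmonic function on a punctured disc equals $-c\log|\zeta|$, with $c\ge0$, plus a function harmonic on the whole disc.
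- **(F3)** (Weierstrass representation [K].) The coordinates of a maximal immersion are harmonic. The holomorphic forms $\Phi=(\phi_1,\phi_2,\phi_3)=2\partial(x,y,t)$ and the length element $d\sigma$ satisfy
$$\Phi=\Big(\tfrac i2(1-g^2),\,-\tfrac12(1+g^2),\,g\Big)\,\omega,\qquad d\sigma=\tfrac12\big|1-|g|^2\big|\,|\omega|,$$
where $\omega=-(\phi_2+i\phi_1)$ and $g=\phi_3/\omega$. On a connected orientable surface without singular points, $|g|<1$ for one of the two orientations.

The *Weierstrass data* are $\Phi$, or the pair $(g,\phi_3)$ that it determines.

From now on put
$$S=\tilde X(\tilde M)\subset\mathbb L^3,\qquad Q=\tilde M/\Gamma .$$
Since $Q$ is a finite cover of $M$, it is the union of a compact set and finitely many disjoint annular ends without singular points.

## 2. Causality

**Lemma 1.** *The maps $h$ and $\tilde X$ are proper. In the coordinates of (H3), $S$ is the union of the graphs of functions $t_1,\dots,t_d:\mathbb R^2\to\mathbb R$ satisfying*
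$$|t_j(z)-t_j(z')|<|z-z'|\qquad(z\ne z').\tag{1}$$
*Consequently:*

*(a) $Rp-p$ is spacelike for all $p\in S$ and $R\in\Gamma\setminus\{1\}$.*

*(b) In any Lorentz coordinates, $z(S)=\mathbb R^2$, and $|t|\le|z|+C$ on $S$ for some constant $C$.*

*Proof.* Small neighbourhoods of the points of one fibre of $h$ already contain $d$ preimages of each nearby point, so they contain all of them. Hence $h$ is proper, and so is $\tilde X$. It also follows that the heights $t_1(z)\le\dots\le t_d(z)$ of the points over $z$, listed with multiplicity, are continuous.

By properness, a segment in $\mathbb R^2$ contains the images of only finitely many singular points. Near any other point, the $t_j$ are the increasing rearrangement of $d$ smooth functions with gradients of norm less than 1. There they are locally Lipschitz with constant less than 1. Together with continuity this gives (1). In invariant terms, distinct points of one graph are spacelike separated.

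(a) The vector $Rp-p$ is nonzero. If it were causal, all the vectors $R^{n+1}p-R^np$ would be causal with the same time orientation, and so would their sums. But two of the $d+1$ points $p,Rp,\dots,R^dp$ lie on the same graph, a contradiction.

(b) By (1) and the intermediate value theorem, every timelike line meets $S$. For the bound, fix a point $p_j$ on each graph. In any Lorentz coordinates, $|t-t(p_j)|\le|z-z(p_j)|$ on that graph. ∎

Given Lorentz coordinates, set $u=t+y$ and $w=t-y$. The metric becomes $dx^2-du\,dw$.

**Lemma 2.** *Each $R\in\Gamma\setminus\{1\}$ has, in suitable Lorentz coordinates, the form*
$$R(x,u,w)=(x+\lambda,\ e^{a}u,\ e^{-a}w),\qquad\lambda>0.\tag{2}$$
*If $a\ne0$, then:*

*(i) the coordinates can be chosen so that $u,w>0$ at all regular points of $\tilde M$, and hence $S\subset\{t\ge|y|\}$;*

*(ii) $\Gamma$ contains no nontrivial translation.*

*Proof.* If $R$ is a translation, Lemma 1(a) gives (2) with $a=0$. Otherwise the fixed vectors of its linear part $L$ form a line $\mathbb Rk$, and $L-I$ has image $k^\perp$. The vectors $Rp-p$, for $p\in\mathbb L^3$, therefore fill a plane $\{v:\langle v,k\rangle=\mu\}$. Here $\mu\ne0$, because $R$ has no fixed point.

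Suppose $k$ is not null. Then this plane contains a multiple of $k$, so $R$ translates some line parallel to $k$ along itself. If $k$ is spacelike, taking this line as the $x$-axis gives (2). If $k$ is timelike, $R$ is a Euclidean screw motion about a time axis. Then $R^np-p$ is timelike for large $n$, contrary to Lemma 1(a).

Suppose $k$ is null. After rescaling $k$, we have $L=\exp N$, where $Nv=k\times v$ is the Lorentzian cross product. The map $N$ is skew, $N^3=0$, and $\langle Nv,Nv\rangle=\langle v,k\rangle^2$. For $v=Rp-p$ this gives $\langle L^iv,L^jv\rangle=\langle v,v\rangle-\frac12(i-j)^2\mu^2$. Since $R^np-p=\sum_{j=0}^{n-1}L^jv$,
$$\langle R^np-p,R^np-p\rangle=n^2\langle v,v\rangle-\tfrac1{12}n^2(n^2-1)\mu^2 .$$
This is negative for large $n$, again contrary to Lemma 1(a). So (2) holds. Now assume $a\ne0$.

(i) For $p=(x,u,w)\in S$ and all $n\ge1$,
$$0<\langle R^np-p,R^np-p\rangle=n^2\lambda^2+2(\cosh na-1)\,uw .$$
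Letting $n\to\infty$ gives $uw\ge0$ on $S$. The level curve of $x$ through a regular point is spacelike, so $u$ and $w$ are strictly monotone along it in opposite senses. If either vanished at that point, $uw$ would be negative at some nearby point. So neither vanishes on the regular set, which is connected and dense. Replacing $(u,w)$ by $(-u,-w)$ if necessary gives (i).

(ii) A nontrivial translation $T\in\Gamma$ and its inverse preserve $S$, on which $u,w\ge0$. Hence $T$ is parallel to the $x$-axis. The group generated by $R$ and $T$ then acts freely and properly on that axis by translations, so it is cyclic. Thus a nonzero power of $R$ is a power of $T$, which is impossible since $a\ne0$. ∎

## 3. The compact case

**Lemma 3.** *If $Q$ is compact, then $\Gamma$ consists of translations.*

*Proof.* Otherwise Lemma 2 gives coordinates in which $S\subset\{t\ge|y|\}$. For a unit vector $e\in\mathbb R^2$ and $c\in\mathbb R$, put
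$$H(e,c)=\{t\ge e\cdot z+c\}.$$
These are the closed futures of the null planes, so $\Gamma$ permutes them. Let $\Omega$ be the intersection of those that contain $S$. Then $\Omega$ is $\Gamma$-invariant and lies in $\{t\ge|y|\}$.

The pairs $(e,c)$ with $S\subset H(e,c)$ form a nonempty closed set on which $c$ is bounded above. Choose such a pair with $c$ maximal. By maximality, the point $q=(0,0,c)$ lies in $\Omega$.

By Lemma 1(b) there are points $p_n\in S$ with $z(p_n)=ne$. They satisfy $t(p_n)\ge n+c$, so $q$ lies in the causal past of every $p_n$.

Since $Q$ is compact, there are a compact set $K$ and elements $\gamma_n\in\Gamma$ with $\gamma_np_n\in K$. The points $\gamma_nq$ lie both in the causal past of $K$ and in $\Omega\subset\{t\ge0\}$, so they form a bounded set. As the action is proper, only finitely many distinct $\gamma_n$ occur. Hence the sequence $p_n$ is bounded, a contradiction. ∎

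## 4. The ends

**Lemma 4.** *Let $A\cong S^1\times[0,\infty)$ be a closed annular end of $Q$ without singular points. Then $\Gamma$ contains a nontrivial translation. Moreover, $A$ is conformally a punctured disc, $\Phi$ has a simple pole at the puncture, and every path tending to the puncture has infinite length.*

*Proof.* Let $\tilde A$ be a component of the preimage of $A$ in $\tilde M$. Its stabilizer in $\Gamma$ is the image of $\pi_1(A)$, so it is generated by one element $R$, and $A=\tilde A/\langle R\rangle$.

**Step 1: $R\ne1$.** Otherwise $\tilde A$ has infinitely many disjoint $\Gamma$-translates, each closed and non-compact with compact boundary. Take $d+1$ of them, and a closed disc $D$ containing the $h$-images of their boundaries. For each such translate $B$, the set $h(B)\setminus D$ is nonempty, open and closed in $\mathbb R^2\setminus D$, because $h$ is open and proper. So every point outside $D$ has at least $d+1$ preimages, contradicting (H3).

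Now write $R$ as in (2). Each $p\in A$ has a unique lift $\hat p\in\tilde A$ with $0\le x(\hat p)<\lambda$. Properness of $\tilde X$ and Lemma 1(b) give
$$|y(\hat p)|\to\infty\quad\text{as }p\to\infty\text{ in }A.\tag{3}$$
By (F1), the interior of $A$ has conformal coordinates $(s,\theta)\in(s_0,s_1)\times\mathbb R/\mathbb Z$, with $s\to s_1$ at infinity. We do not yet know whether $s_1$ is finite. Since $R$ has infinite order, the interior of $\tilde A$ is the strip $(s_0,s_1)\times\mathbb R$, on which $R$ acts by $\theta\mapsto\theta\pm1$.

**Step 2: $a=0$.** Suppose $a\ne0$, and arrange $u,w>0$ on $\tilde A$ by Lemma 2(i). The functions
$$U=u\,e^{-ax/\lambda},\qquad W=w\,e^{ax/\lambda}$$
are $R$-invariant, so they are defined on $A$. At $\hat p$ they differ from $u$ and $w$ by factors between $e^{-|a|}$ and $e^{|a|}$. Also at $\hat p$, (3) and Lemma 1(b) give
$$\max(u,w)=t+|y|\to\infty,\qquad\min(u,w)=t-|y|\le\lambda+C .$$
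Thus $\max(U,W)\to\infty$ while $\min(U,W)$ stays bounded. By connectedness, the same function is the larger one everywhere far out on $A$. By symmetry we may assume that $U\to\infty$.

Consider the circular mean
$$m(s)=\int_0^1\log U(s,\theta)\,d\theta,$$
which tends to $+\infty$ as $s\to s_1$. Since $u$ and $x$ are harmonic, $\Delta\log U=-|\nabla\log u|^2$ in the coordinates $(s,\theta)$. Over one period in $\theta$, the function $\log u$ changes by $\pm a$. Periodicity of $U$ and the Cauchy–Schwarz inequality therefore give
$$m''(s)=-\int_0^1|\nabla\log u|^2\,d\theta\le-\Big(\int_0^1\partial_\theta\log u\,d\theta\Big)^2=-a^2.\tag{4}$$
So $m$ lies below a downward parabola and is bounded above, whether or not $s_1$ is finite. This contradiction shows that $R$ is a translation.

**Step 3: the puncture.** Now $y$ and $\Phi$ descend to $A$. By (3), after changing the sign of $y$ if necessary, $y\to+\infty$. The circular mean of the harmonic function $y$ is affine in $s$, so $s_1=\infty$. Thus the end is a punctured disc. Orient it so that $|g|<1$, and let $\zeta$ be a holomorphic coordinate centred at the puncture.

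The bounded function $g$ extends holomorphically to $\zeta=0$, and $|g(0)|<1$ by the maximum principle. By (F2), near the puncture $y=-c\log|\zeta|$ plus a harmonic function, with $c>0$. Hence $\phi_2=2\partial y$ has a simple pole. By (F3), so do $\omega=-2\phi_2/(1+g^2)$ and $\Phi$. Finally, (F3) gives $d\sigma\ge c'|d\zeta|/|\zeta|$ near $0$ for some $c'>0$, so paths tending to the puncture have infinite length. ∎

## 5. Proof of the theorem

**Part 1.** If $Q$ is compact, $\Gamma$ consists of translations by Lemma 3. If not, Lemma 4 provides one nontrivial translation, and then Lemma 2(ii) shows that every element of $\Gamma$ is a translation. These translations are spacelike by Lemma 1(a).

Being discrete, $\Gamma$ is a lattice in its real span $V\neq0$. Rational multiples of lattice vectors are dense in $V$, so $V$ contains no timelike vector. Hence the projection $z$ is injective on $V$. It maps $\Gamma$ isomorphically onto a discrete group $\Lambda\subset\mathbb R^2$, so the rank is 1 or 2.

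**Part 2.** The map $\tilde X$ is proper and equivariant, so $X$ is proper. In particular, $X(M)$ is compact exactly when $M$, or equivalently $Q$, is compact. Likewise $h$ induces a proper surjection $Q\to\mathbb R^2/\Lambda$. So $Q$ is compact exactly when $\Lambda$ has rank 2.

A divergent path in $M$ lifts to a divergent path in $Q$, which eventually stays in one end. It has infinite length by Lemma 4.

**Part 3.** If $X$ is injective, so is $\tilde X$, because $G$ acts freely. Being proper, $\tilde X$ is then a homeomorphism onto $S$. The graph of $t_1$ is closed in the connected surface $S$, and it is open by invariance of domain. So it is all of $S$, and $h$ is a homeomorphism.

Therefore $Q\cong\mathbb R^2/\Lambda$. Since $Q$ finitely covers $M$, we get $\chi(M)=0$. The surfaces satisfying (H1) with $\chi=0$ are the cylinder, the Möbius strip, the torus and the Klein bottle.

**Part 4.** Here $M=Q$, which is oriented by $h$. By Lemma 4, adding one interior point at each end of the conformal support produces a compact Riemann surface, and $\Phi$ has simple poles at these points. This property is unaffected by changing the Lorentz coordinates or the orientation. Hence $g=-\phi_3/(\phi_2+i\phi_1)$ also extends meromorphically.

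On a point or circle that replaces a singularity, the harmonic map $\tilde X$ extends continuously by a constant. So $\Phi$ is holomorphic there, by removal of singularities or Schwarz reflection. ∎

## 6. Complements

The description of the full group $G$ in [FL, Theorem 3.3] is not part of the Main Theorem, but it follows without a case analysis.

**Corollary.** *In suitable Lorentz coordinates, $G$ acts by $\gamma(z,t)=(\bar\gamma z,\varepsilon(\gamma)t)$. Here $\gamma\mapsto\bar\gamma$ is a free and proper isometric action on the Euclidean plane, and $\varepsilon:G\to\{\pm1\}$ is a homomorphism.*

*Proof.* The span $V$ is spacelike. Otherwise $\Gamma$ has rank 2 and $V=\ker(t-e\cdot z)$, with $|e|=1$, in the coordinates of (H3). The function $t-e\cdot z$ then descends to the compact surface $Q$ and has a minimum. But by (1) it strictly decreases along each graph in the direction $e$.

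Let $\varepsilon(\gamma)=\pm1$ according to whether $\gamma$ preserves or reverses time orientation. The linear parts $L_\gamma$ form a finite group isomorphic to $G/\Gamma$. They preserve $V$ and $V^\perp$, because $\Gamma$ is normal. Average a future timelike vector of $V^\perp$ under the maps $\varepsilon(\gamma)L_\gamma$, and take the $t$-axis in the resulting direction.

Then $G$ acts separately on $z$ and on $t$. Its action on $t$ factors through the finite group $G/\Gamma$, so it fixes a value, which we take to be $0$. The action on the invariant plane $t=0$ is free and proper. ∎

Conversely, for every such group the plane $t=0$ gives an entire maximal surface of finite type. Up to a change of generators, the groups of the flat cylinder, Möbius strip, torus and Klein bottle have 2, 2, 2 and 3 homomorphisms $\varepsilon$, respectively. These are the nine families of [FL, Corollary 3.1].

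**Remark.** In Parts 1–3, zero mean curvature was used only in Lemma 4, that is, on the ends. It cannot be dropped there: the entire spacelike graph $t=\sqrt{1+y^2}$ is invariant under every screw motion (2).
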